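\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Entire solutions in non local combustion]{Classification and asymptotics of entire solutions in non local combustion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the entire solutions with infimum zero of a one-dimensional ignition equation with fractional diffusion of order $2\alpha>1$, in homogeneous and in heterogeneous media. Under a mild condition on the reaction, which cannot be omitted in general, they are zero, the time translates of two fronts, and a two-parameter family of colliding fronts.
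\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the solutions, defined for all positive and negative times, of the combustion model
\begin{equation}\label{eq:main}
u_t+(-\partial_{xx})^\alpha u=f(x,u),\qquad x\in\RR .
\end{equation}
The reaction is of pure ignition type, in the terminology of \cite{Z17}. That is, for some constants $0<\theta\le\bar\theta<1$ and $K,\delta_1>0$,
\begin{equation}\label{eq:f}
\left\{
\begin{array}{l}
f \mbox{ is measurable in $x$ and $K$-Lipschitz in $u$,}\\[3pt]
f(x,u)=0 \mbox{ for } u\notin(\theta_x,1), \mbox{ with } \theta_x\in[\theta,\bar\theta] \mbox{ measurable in $x$,}\\[3pt]
f(x,u)\ge\omega(\delta)>0 \mbox{ for } \theta_x+\delta\le u\le 1-\delta \mbox{ and every } \delta>0,\\[3pt]
f(x,\cdot) \mbox{ is non-increasing on } [1-\delta_1,1].
\end{array}
\right.
\end{equation}
No periodicity in $x$ is required. Throughout, $\alpha\in(1/2,1)$ and
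$$
(-\partial_{xx})^\alpha u(x)=C_\alpha\,\mathrm{PV}\int_\RR\frac{u(x)-u(y)}{|x-y|^{1+2\alpha}}\,dy
$$
is the operator with symbol $|\xi|^{2\alpha}$. Solutions take their values in $[0,1]$ and are understood in the sense of Duhamel's formula. A solution defined for all $t\in\RR$ is called \emph{entire}. It is a \emph{left-moving transition front} \cite{BH} if, for some function $X$,
$$
\lim_{x\to-\infty}u(t,X(t)+x)=0,\qquad \lim_{x\to+\infty}u(t,X(t)+x)=1
$$
uniformly in $t\in\RR$. Exchanging the two limits defines right-moving fronts.

\medskip

When $f=f(u)$, Mellet, Roquejoffre and Sire \cite{MRS} proved that there is a traveling front $\phi_0(x+c_0t)$ connecting $0$ to $1$, that it is unique among traveling fronts, and that $c_0>0$ and $\phi_0$ is increasing. Gui and Huan \cite{GH} showed that none exists for $\alpha\le1/2$. Bouin and Coville \cite{BC} extended existence and uniqueness to symmetric diffuse L\'evy measures with a first moment at infinity. For $\alpha=1$, existence and uniqueness of transition fronts in heterogeneous media are proved in \cite{MRS10,NR,MNRR,Z17}; see \cite{SS} for convolution operators with time dependent reactions. Entire solutions made of two colliding fronts are studied in \cite{Y,CG} for local bistable equations, and in \cite{ZLW} for ignition equations with a convolution operator.

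The uniqueness statements in these works concern solutions whose shape is prescribed in advance. Our goal is to remove every assumption on the shape. We set $F(x,u)=\int_0^uf(x,s)\,ds$ and use the condition
\begin{equation}\label{eq:H}
F(x,u)\le\Lambda f(x,u)\quad\mbox{for }u\le\theta_x+\delta_2,\qquad\mbox{for some }\Lambda,\delta_2>0 .
\end{equation}
It holds as soon as $f(x,\cdot)$ is non-decreasing on $[\theta_x,\theta_x+\delta_2]$, however flat it is there. Here is the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1/2,1)$ and assume \eqref{eq:f} and \eqref{eq:H}. The entire solutions of \eqref{eq:main} with $\inf_{\RR^2}u=0$ are exactly:
\begin{itemize}
\item[(i)] the constant $0$;
\item[(ii)] the time translates of one left-moving and of one right-moving transition front;
\item[(iii)] a family $(W_\ell)_{\ell\in\RR^2}$ of distinct solutions tending to $1$ as $x\to\pm\infty$, where $W_\ell$ is the only entire solution such that, as $t\to-\infty$,
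$$
\sup_{x>0}|W_\ell(t,x)-W_0(t+\ell_1,x)|+\sup_{x\le0}|W_\ell(t,x)-W_0(t+\ell_2,x)|\to0 .
$$
\end{itemize}
The solutions in {\rm(ii)} and {\rm(iii)} satisfy $u_t>0$.
\end{theorem}

In particular, up to time translation, there is exactly one non-zero entire solution with $\liminf_{x\to-\infty}u(0,x)=0$. In the setting of \cite{MRS}, the theorem takes the following form.

\begin{corollary}\label{cor:hom}
Assume moreover that $f=f(u)$, with ignition temperature $\theta$. For each $\gamma\in[0,\theta)$ there are a traveling front $\phi_\gamma(x+c_\gamma t)$ connecting $\gamma$ to $1$, with $c_\gamma>0$ and $\phi'_\gamma>0$, and an even entire solution $W^\gamma$, with the following property. Let $u$ be an entire solution which takes at least one value below $\theta$, and let $\gamma=\inf u$. Then, up to a translation in $(t,x)$, $u$ is one of
$$
\gamma,\qquad\phi_\gamma(x+c_\gamma t),\qquad\phi_\gamma(-x+c_\gamma t),\qquad W^\gamma(t,x).
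$$
\end{corollary}

The threshold $\theta$ is optimal, because the non-constant solutions of $u'=f(u)$ have infimum $\theta$. The next theorem describes the role of \eqref{eq:H}.

\begin{theorem}\label{thm:sharp}
Let $\alpha\in(1/2,1)$.
\begin{itemize}
\item[(i)] Under \eqref{eq:f} alone, there is a left-moving transition front. It is unique up to time translation and satisfies $u_t>0$.
\item[(ii)] For some $f$ satisfying \eqref{eq:f}, there is an entire solution $u\not\equiv0$ with $u(t,-\infty)=0$ for all $t$ and $\sup_xu(0,x)<1$. Hence Theorem \ref{thm:main} is false without \eqref{eq:H}.
\end{itemize}
\end{theorem}

The reaction in (ii) depends on $x$, and we do not know whether \eqref{eq:H} is needed in Corollary \ref{cor:hom}. Note also that \cite{MRS} is stated for continuous $f$ with $f'(1)<0$, whereas we take $f$ Lipschitz so that the Cauchy problem is well posed. Condition \eqref{eq:f} covers every $f\in C^1([\theta,1])$ which vanishes at $\theta$ and $1$, is positive in between, and has $f'(1)<0$.

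Finally, we replace the one-sided bounds of \cite[Theorem 1.2]{MRS} by equivalents.

\begin{theorem}\label{thm:asymp}
Assume \eqref{eq:f}. Let $u$ be the left-moving front and $X(t)=\min\{x:u(t,x)=\theta\}$. As $X(t)-x\to+\infty$, uniformly in $t$,
$$
u_t(t,x)\sim\frac{C_\alpha}{2\alpha\,(X(t)-x)^{2\alpha}},\qquad
u(t,x)\sim\frac{C_\alpha}{2\alpha}\int_{-\infty}^t\frac{ds}{(X(s)-x)^{2\alpha}} .
$$
In particular, when $f=f(u)$ and $x\to-\infty$,
$$
\phi_0'(x)\sim\frac{C_\alpha}{2\alpha c_0|x|^{2\alpha}},\qquad
\phi_0(x)\sim\frac{C_\alpha}{2\alpha(2\alpha-1)c_0|x|^{2\alpha-1}} .
$$
\end{theorem}

The main difficulty is to show that an arbitrary entire solution with infimum zero has interfaces of bounded width. This is done in Section \ref{sec:loc}, through a scale invariant bound on the energy dissipated before ignition and an iteration over all time scales. Localized dissipation estimates have been used for Liouville theorems in \cite{GS,Q,GOX}. In Section \ref{sec:proof} we construct monotone solutions from remote sub-solutions, as in \cite{MRS10,NR,Z17}. We then compare any other solution with them by a variant of the squeezing method of Fife--McLeod \cite{FM} and Chen \cite{Ch}. That method has to be modified because the tail $|x|^{1-2\alpha}$ is not integrable, and neither is the interaction between two colliding fronts.

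\section{Localization of the reaction zone}\label{sec:loc}

We write $L=(-\partial_{xx})^\alpha$. In this section, constants depend only on $\alpha$ and on the data in \eqref{eq:f}, and in \eqref{eq:H} when it is assumed.

Lemma \ref{lem:spread} below provides a constant $\delta_0\in(0,1-\bar\theta)$ and a compactly supported stationary sub-solution $w$. A \emph{spark solution} is a solution for $t\ge0$ with $v(0,x)=\max_{y\in S}w(x-y)$, where $S$ consists of one or two points. It is non-decreasing in $t$. The \emph{ignition time} of an entire or spark solution $v$ is
$$
T(x)=T_v(x)=\inf\{t:\ v(t,x)\ge1-\delta_0\},
$$
where only times $t\ge1$ are considered for spark solutions. This section is devoted to the following estimate.

\begin{proposition}\label{prop:lag}
There is a constant $a>0$ such that $T$ is finite and
\begin{equation}\label{eq:lag}
v(t,x)\le\theta\qquad\mbox{whenever }t\le T(x)-a,
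\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] \eqref{eq:H} holds and $v\not\equiv0$ is an entire solution with $\inf v=0$;
\item[(ii)] $v$ is a spark solution.
\end{itemize}
\end{proposition}

\subsection{Linear estimates}
The kernel of $P_t=e^{-tL}$ is $p(t,x)=t^{-1/2\alpha}p(1,t^{-1/2\alpha}x)$. It is even and decreasing in $|x|$. We use the classical bounds \cite{BG,CZ}
\begin{equation}\label{eq:p}
p\asymp\frac{t}{(t^{1/2\alpha}+|x|)^{1+2\alpha}},\qquad
|\partial_x^kp|\le\frac{Cp}{(t^{1/2\alpha}+|x|)^k},\qquad|\partial_tp|\le\frac{Cp}{t},
\end{equation}
for $k=1,2$; the last one follows from the second by scaling. Thus $\int_{|x|>R}p(t,x)\,dx\le CtR^{-2\alpha}$, and $p(t,\cdot)\asymp p(t',\cdot)$ when $t\asymp t'$.

Let $z$ be bounded, with $z(s)\ge0$ and $z_t+Lz\ge qz-g$ in the sense of distributions, where $|q|\le K$ and $g\ge0$. Iterating Duhamel's inequality for $e^{Kt}z$ gives
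\begin{equation}\label{eq:lin}
z(t)\ge e^{-K(t-s)}P_{t-s}z(s)-\int_s^te^{K(t-r)}P_{t-r}\,g(r)\,dr .
\end{equation}
This contains the comparison principle. In particular, every solution satisfies
\begin{equation}\label{eq:up}
v(t)\le\gamma+e^{K(t-s)}P_{t-s}(v(s)-\gamma)_+\qquad\mbox{for }0\le\gamma\le\theta .
\end{equation}

We call $\mu=f(x,v)\,dt\,dx$ the \emph{heat release} of $v$. For a solution starting at $t=0$, we add to $\mu$ the measure $v(0,x)\,dx$ on the line $\{t=0\}$.

\begin{lemma}\label{lem:basic}
Let $v$ be an entire solution, or a solution for $t\ge0$.
\begin{itemize}
\item[(i)] $v$ is Lipschitz and $v_t$ is uniformly continuous, with bounds depending only on $\alpha$ and $K$ (for $t\ge1$ if $v$ is not entire).
\item[(ii)] $\mu([t,t+R^{2\alpha}]\times[x-R,x+R])\le CR$ for all $t,x$ and $R>0$. Stationary solutions are constant.
\item[(iii)] Let $R,A\ge1$ and $\mathcal C=\{(s,y):|x-y|\ge R,\ 0<t-s\le A|x-y|\}$. Then
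$$
\int_{\mathcal C}p(t-s,x-y)\,d\mu\le\frac{C_A}{R^{2\alpha-1}},\qquad
\int_{\mathcal C}|\partial_tp(t-s,x-y)|\,d\mu\le\frac{C_A}{R^{2\alpha}} .
$$
\item[(iv)] If $v$ starts at $t=0$, or is entire with $\inf v=0$, then
$$
v(t,x)=\int_{\{s<t\}}p(t-s,x-y)\,d\mu(s,y).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\|\partial_xp(t)\|_{L^1}\le Ct^{-1/2\alpha}$ is integrable at $0$, Duhamel's formula bounds $v_x$ after any positive time. At such a time $s$, \eqref{eq:p} gives $\|(P_{t+h}-P_t)v(s)\|_\infty\le Ch\,t^{1/2\alpha-1}$. Gronwall's lemma then bounds the quotients $(v(t+h)-v(t))/h$ at later times. These solve a linear equation with bounded right-hand side, so they are equicontinuous after a further delay.

(ii) On the box, $p(t+2R^{2\alpha}-s,x-y)\ge c/R$, and $v(t+2R^{2\alpha},x)\le1$. If $v$ is stationary, letting $R\to\infty$ gives $f(x,v)=0$ a.e., because $2\alpha>1$. Then $v=P_tv$ for all $t$, so $v_x=0$.

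(iii) By (ii), the part of $\mathcal C$ where $\rho\le|x-y|\le2\rho$ has measure at most $C_A\rho$. On it, $p\le C_A\rho^{-2\alpha}$ and $|\partial_tp|\le C\rho^{-1-2\alpha}$. We sum over $\rho=2^kR$.

(iv) Only the entire case needs a proof. As $s\downarrow-\infty$, the function $P_{t-s}v(s)(x)\le v(t,x)$ decreases, and its derivatives in $t$ and $x$ tend to $0$. Its limit is a constant between $0$ and $\inf v=0$.
\end{proof}

\subsection{Construction of sub-solutions}
Our sub-solutions come from the energy
$$
\cE(z)=\frac12\langle Lz,z\rangle-\int_\RR F(x,z)\,dx,\qquad z\in H^\alpha(\RR)\subset C(\RR).
$$

\begin{lemma}\label{lem:obst}
Let $\bar z\in H^\alpha(\RR)$ have compact support, with $0\le\bar z\le1$. There is $z\in H^\alpha(\RR)$ such that $0\le z\le\bar z$, $\cE(z)\le\cE(\bar z)$ and $Lz\le f(x,z)$.
\end{lemma}

\begin{lemma}\label{lem:spread}
One can choose $w$, $\delta_0$ and $C_0\ge1$ so that every entire or spark solution satisfies
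\begin{gather}
T(y)\le T(x)+C_0(1+|x-y|)\qquad\mbox{for all }x,y,\label{eq:Tlip}\\
v(t,x)\to1\quad\mbox{as }t-T(x)\to+\infty,\quad\mbox{uniformly in $x$ and $v$.}\label{eq:burnt}
\end{gather}
Moreover $T>-\infty$ unless $v\equiv1$, and $T\le C_0$ on $S$ for spark solutions.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:obst}]
The direct method gives a minimizer $z$ of $\cE$ on $\{0\le z\le\bar z\}$. Taking the positive part does not increase $\cE$. Hence $\cE(z-\eps\zeta)\ge\cE(z)$ for all $\eps>0$ and $0\le\zeta\in H^\alpha$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Fix a $K$-Lipschitz function $f_0(u)\le f(x,u)$, depending only on the data, which is positive on $(\bar\theta,1)$ and zero elsewhere. Fix $b\in(\bar\theta,1)$ and let $\bar z=b\min\{1,(2-2|x|/R_0)_+\}$. Its energy for $f_0$ is at most $CR_0^{1-2\alpha}-cR_0$, which is negative for $R_0$ large. Lemma \ref{lem:obst} gives $0\le w\le\bar z$ with $Lw\le f_0(w)$ and $\max w>\bar\theta$. The solution $\underline v$ with reaction $f_0$ and initial datum $w$ increases to a stationary solution. By Lemma \ref{lem:basic}(ii) this is a constant larger than $\bar\theta$, so $\underline v(t)\to1$ locally uniformly.

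The function $1-v$ solves a linear equation with a potential in $[-K,0]$. So, for $|x-y|\le R_0$,
$$
1-v(t,y)\le P_1(1-v(t-1))(y)\le CP_1(1-v(t-1))(x)\le Ce^K(1-v(t,x)).
$$
For $\delta_0$ small, $v(t,x)\ge1-\delta_0$ therefore implies $v(t,\cdot)\ge w(\cdot-x)$, and then $v(t+r,\cdot)\ge\underline v(r,\cdot-x)$ for $r\ge0$. All the claims follow if $C_0\ge1$ is such that $\underline v(C_0,\cdot)\ge1-\delta_0$ on $[-1,1]$.
\end{proof}

\subsection{Heat release before ignition}
Long before ignition, the reaction can only raise the temperature slowly. The next lemma makes this precise, and it is the only place where \eqref{eq:H} is used directly.

\begin{lemma}\label{lem:key}
There are $\kappa\in(0,1)$ and, for each $R\ge1$, a number $M(R)$ with the following property. If $T(x)-t\ge M(R)$, and $t\ge1+3R^{2\alpha}$ in the case of a spark solution, then
$$
v(t,x)\le P_hv(t-h)(x)+\theta/4\qquad\mbox{for }0\le h\le\kappa R^{2\alpha}.
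$$
Under \eqref{eq:H} one can take $M(R)=CR^{2\alpha}$.
\end{lemma}

\begin{proof}
Let $V(s,y)=v(t+R^{2\alpha}s,x+Ry)$ and $G(y,u)=R^{2\alpha}F(x+Ry,u)$. Then $V_s+LV=g$, with $g=G_u(y,V)\ge0$. By Lemma \ref{lem:basic}(ii), the integral of $g$ over $[-3,2]\times[-4,4]$ is at most $C$. Here and below, $C$ does not depend on $R$.

\medskip\noindent{\bf Step 1: Dirichlet energy.}
Let $\Gamma(s,y)=\int(V(s,y)-V(s,z))^2|y-z|^{-1-2\alpha}dz$, which is finite since $V$ is bounded and Lipschitz. Mollifying in $y$ and passing to the limit, we obtain $(\partial_s+L)V^2=2Vg-C_\alpha\Gamma$ in distributions. Testing against a cut-off function gives
\begin{equation}\label{eq:dir}
\int_{-2}^1\int_{-3}^3\Gamma\,dy\,ds\le C,\qquad\mbox{hence}\qquad
\int_{-2}^1\langle L(\psi V),\psi V\rangle\,ds\le C_\psi
\end{equation}
for every $\psi\in C_c^\infty(-3,3)$.

\medskip\noindent{\bf Step 2: Potential energy.}
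We claim that
\begin{equation}\label{eq:pot}
\int_0^1\int_{-2}^2G(y,V)\,dy\,ds\le C .
\end{equation}
Let $J=[x-3R,x+3R]$ and $N=M(R)-C_0(1+3R)-R^{2\alpha}$. By \eqref{eq:Tlip}, $v<1-\delta_0$ on $J$ during the time interval $[t,t+R^{2\alpha}+N)$. Under \eqref{eq:H} we have $F\le Cf$ for $u\le1-\delta_0$. So $G\le Cg$ in \eqref{eq:pot} as soon as $N>0$, and $M(R)=CR^{2\alpha}$ suffices.

Without \eqref{eq:H}, take $\psi\in C_c^\infty(-3,3)$ with $0\le\psi\le1$ and $\psi=1$ on $[-2,2]$. By \eqref{eq:dir}, it is enough to show that
$$
\int G(y,\psi V)\,dy\le\tfrac12\langle L(\psi V),\psi V\rangle+1\qquad\mbox{for }s\in[0,1].
$$
Suppose this fails at $s$, and let $t'=t+R^{2\alpha}s$. In the original variables, Lemma \ref{lem:obst} gives a stationary sub-solution $z\le v(t')$, supported in $J$, with $\int F(y,z)\,dy\ge R^{1-2\alpha}$. Since $F(y,z)\le K(z-\theta_y)_+$, the set $\{z\ge\theta_y+\delta\}$ has measure at least $\delta$, for some $\delta=\delta(R)\in(0,\delta_0)$. As $v$ stays above $z$, we have $f(y,v)\ge\omega(\delta)$ on this set during $[t',t'+N)$. If $N\ge(3R)^{2\alpha}$, Lemma \ref{lem:basic}(ii) yields $N\delta\,\omega(\delta)\le CN^{1/2\alpha}$. This is false for $M(R)$ large.

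\medskip\noindent{\bf Step 3: Dissipation.}
Now let $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. The function $Z=\psi V$ solves $Z_s+LZ=\psi g+Q$, where
$$
Q=VL\psi-C_\alpha\int\frac{(\psi(y)-\psi(z))(V(s,y)-V(s,z))}{|y-z|^{1+2\alpha}}\,dz .
$$
The Cauchy--Schwarz inequality gives $Q^2\le C(1+\Gamma)$, and $Q=O(|y|^{-1-2\alpha})$ at infinity. Thus $Z_s$ and $LZ$ belong to $L^\infty_sL^2_y$. Consequently $E(s)=\frac12\langle LZ,Z\rangle-\int\psi^2G(y,V)\,dy$ is absolutely continuous, and
$$
E'=\int(LZ-\psi g)Z_s=\int(Q-Z_s)Z_s\le-\frac12\int Z_s^2+\frac12\int_{-2}^2Q^2 .
$$
By \eqref{eq:dir} and \eqref{eq:pot}, there are $s_1\in[-2,-1]$ and $s_2\in[0,1]$ with $E(s_1)\le C$ and $E(s_2)\ge-C$. Integrating between them, we get
\begin{equation}\label{eq:diss}
\int_{-1}^0\int_{-1}^1V_s^2\,dy\,ds\le C .
\end{equation}

\medskip\noindent{\bf Step 4: Conclusion.}
Let $\beta=1-\frac1{2\alpha}\in(0,\frac12)$, $0<\tau\le\frac14$ and $n=\lfloor\tau^{-\beta/2}\rfloor$, so that $(n+1)\tau\le1$. For $0\le k<n$, set
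$$
I_k=P_\tau V(-k\tau-\tau)(0)-P_{2\tau}V(-k\tau-2\tau)(0)=\int_\tau^{2\tau}P_r\,g(-k\tau-r)(0)\,dr .
$$
Scaling and monotonicity of $p$ give $p(r+k\tau,\cdot)\ge n^{-1/2\alpha}p(r,\cdot)$ for $r\ge\tau$. By Duhamel's formula, $1\ge V(0,0)\ge n^{-1/2\alpha}\sum_kI_k$. So $I_k\le n^{-\beta}$ for some $k$. On the other hand, \eqref{eq:diss} and $\|p(\tau)\|_{L^2}\le C\tau^{-1/4\alpha}$ give
$$
|I_0-I_k|\le C(n\tau)^{1/2}\tau^{-1/4\alpha}+C\tau\le C\tau^{\beta/4},
$$
where the term $C\tau$ accounts for $|y|>1$. Hence $I_0\le C\tau^{\beta^2/2}$. We sum this over $\tau=2^{-j}r$, $j\ge1$, and obtain
$$
V(0,0)-P_rV(-r)(0)\le Cr^{\beta^2/2}\qquad\mbox{for }0<r\le1/2 .
$$
It remains to choose $\kappa$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lag}}

\begin{proof}[Proof of {\rm(i)}]
Take any point $(t_0,x_0)$ with $t_0\le T(x_0)$ and translate it to the origin. We show that $v(t,0)\le\theta$ for $t\le-a$. This also proves that $T$ is finite. Indeed, otherwise $T\equiv+\infty$ by \eqref{eq:Tlip}, so that $v\le\theta$ everywhere, $\mu=0$ and $v\equiv0$.

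Let $c_*=1/(4C_0)$. By \eqref{eq:Tlip}, $T(y)+r\ge r/2$ when $|y|\le c_*r$ and $r\ge4C_0$. Lemma \ref{lem:key} gives $\kappa_1\in(0,1)$ and $r_0\ge4C_0$ such that
\begin{equation}\label{eq:star}
v(-r,y)\le P_hv(-r-h)(y)+\theta/4\quad\mbox{for }r\ge r_0,\ |y|\le c_*r,\ 0\le h\le\kappa_1r .
\end{equation}
We introduce
\begin{align*}
\Phi(r)&=P_rv(-r)(0)=\int_{\{s<-r\}}p(-s,y)\,d\mu(s,y),\\
D(r)&=\inf\{|y|:\ v(s,y)>\theta\mbox{ for some }s\le-r\}.
\end{align*}
The function $\Phi$ is continuous and decreases to $0$, and $D$ is non-decreasing.

\medskip\noindent{\bf Claim.} \emph{After increasing $r_0$, there is $\eps_0>0$ such that, if $r_1\ge r_0$ and $\Phi(r_1)\le\eps_0$, then $D(r)\ge c_*r$ for all $r\ge r_1$.}

\medskip
Fix $\nu>0$ with $(1-2\nu)(1+\kappa_1)^{1/2\alpha}>1$. Let $A\ge1$ be a constant depending on $\nu$, chosen below, and take $r_0$ so large that $Ar^{1/2\alpha}\le c_*r$ for $r\ge r_0$. Let $r\ge r_1$ and $r'=(1+\kappa_1)r$. If $v(-r,y)>\theta$ for some $|y|\le Ar^{1/2\alpha}$, then \eqref{eq:p} and \eqref{eq:star} give
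$$
\eps_0\ge\Phi(r')\ge c_AP_{\kappa_1r}v(-r')(y)\ge\tfrac34c_A\theta .
$$
For $\eps_0$ small, we conclude that
\begin{equation}\label{eq:par}
D(r)\ge Ar^{1/2\alpha}\qquad\mbox{for all }r\ge r_1 .
\end{equation}

Next, let $|z|\le(1-\nu)D(r')$. If $s<-r'$ and $v(s,y)>\theta$, then $|z-y|\ge\nu|y|$ and $|y|\ge|s|^{1/2\alpha}$. Therefore
$$
p(-r'-s,z-y)\le C|s|(\nu|y|)^{-1-2\alpha}\le C_\nu\,p(-s,y).
$$
By Lemma \ref{lem:basic}(iv), $v(-r',z)\le C_\nu\Phi(r')\le C_\nu\eps_0$. Now let $r\le q\le r'$ and $|y|\le\min\{(1-2\nu)D(r'),c_*r\}$. We apply \eqref{eq:star} at $(-q,y)$ with $h=r'-q$, and use \eqref{eq:par}:
$$
v(-q,y)\le C_\nu\eps_0+\frac{Cr}{(\nu D(r'))^{2\alpha}}+\frac\theta4\le C_\nu(\eps_0+A^{-2\alpha})+\frac\theta4 .
$$
This is less than $\theta$ if $A$ is chosen large, and then $\eps_0$ small. Hence
$$
D(r)\ge\min\{c_*r,\ (1-2\nu)D((1+\kappa_1)r)\}.
$$
Iterating, we get $D(r)\ge\min\{c_*r,(1-2\nu)^nD((1+\kappa_1)^nr)\}$ for every $n$. The second term tends to infinity, by \eqref{eq:par} and the choice of $\nu$. This proves the claim.

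\medskip
Under the hypotheses of the claim, Lemma \ref{lem:basic}(iii) gives $\Phi(r_1)\le Cr_1^{1-2\alpha}$. Choose $a\ge r_0$ with $Ca^{1-2\alpha}<\eps_0$. Then $\Phi$ cannot take the value $\eps_0$ on $[a,\infty)$. So $\Phi(a)<\eps_0$, and the claim gives $D(a)>0$, as required.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $R$ be a large constant, $h=\kappa R^{2\alpha}\ge2C_0$ and $t_1=1+3R^{2\alpha}$. By \eqref{eq:up}, there is $R_1\ge R_0$ such that $v(t,x)\le\theta$ for $t\le t_1$ and $\mathrm{dist}(x,S)\ge R_1$. At the other points, $T\le C_0(2+R_1)$. Choose $a>\max\{M(R),C_0(2+R_1)\}$. Then \eqref{eq:lag} holds up to time $t_1$, and $T<a$ on the support of $v(0)$.

Let $t\ge t_1$, suppose that \eqref{eq:lag} holds up to time $t-h$, and let $t\le T(x)-a$. The part of $\mu$ in $\{s\le t-h\}$ is carried by points with
$$
s>T(y)-a\ge t-C_0(1+|x-y|).
$$
They satisfy $|x-y|\ge h/(2C_0)$ and $t-s\le2C_0|x-y|$. By Lemma \ref{lem:basic}(iii), $P_hv(t-h)(x)\le Ch^{1-2\alpha}$, with $C$ independent of $R$ and $a$. This is at most $\theta/2$ for $R$ large, and Lemma \ref{lem:key} gives $v(t,x)\le\theta$. We conclude by induction over time intervals of length $h$.
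\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\cS$ be the set of entire solutions with infimum zero for which $T$ is finite and \eqref{eq:lag} holds with some $a$. Consider the inequality
\begin{equation}\label{eq:desc}
T(y)\le T(x)-c|y-x|+C,
\end{equation}
where $c,C>0$. We say that $v\in\cS$ is of \emph{type L} if it holds for all $x\le y$, and of \emph{type R} if it holds for all $y\le x$. We call $v$ a \emph{collision} if it holds for $0\le x\le y$ and for $y\le x\le0$. For collisions, we set $\Omega_1=(0,\infty)$ and $\Omega_2=(-\infty,0]$. The theorem will be deduced from the following proposition, which does not require \eqref{eq:H}.

\begin{proposition}\label{prop:S}
Assume \eqref{eq:f}.
\begin{itemize}
\item[(i)] Every element of $\cS$ is of one of these three types. Those of types L and R are left- and right-moving transition fronts. Collisions tend to $1$ as $x\to\pm\infty$.
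\item[(ii)] Each type contains a solution which is non-decreasing in $t$.
\item[(iii)] Let $u,v\in\cS$ be of the same type, with $u$ non-decreasing in $t$. If they are fronts, $v$ is a time translate of $u$. If they are collisions, there is a unique $\ell\in\RR^2$ such that
\begin{equation}\label{eq:phase}
\lim_{t\to-\infty}\|v(t)-u(t+\ell_j)\|_{L^\infty(\Omega_j)}=0,\qquad j=1,2,
\end{equation}
and $v(t)=u(t+\ell_1)$ for all $t$ when $\ell_1=\ell_2$.
\end{itemize}
\end{proposition}

\subsection{The three types}

\begin{lemma}\label{lem:lit}
Let $v$ be an element of $\cS$ or a spark solution. With constants depending only on the data and on $a$,
\begin{equation}\label{eq:cold}
v(t,x)\le C(T(x)-t)^{1-2\alpha}\qquad\mbox{for }t<T(x).
\end{equation}
Moreover, for each $x$ there is $y_*$ such that \eqref{eq:desc} holds for all $y$ between $x$ and $y_*$. Here $y_*\in\{\pm\infty\}$ if $v\in\cS$, and $y_*\in S$ if $v$ is a spark solution.
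\end{lemma}

When the last property holds, we say that $x$ is \emph{lit from} $y_*$.

\begin{proof}
The measure $\mu$ is carried by $\{s>T(y)-a\}$. Let $d=T(x)-t$. By \eqref{eq:Tlip}, the points of this set with $s<t$ satisfy $d+t-s\le a+C_0(1+|x-y|)$. For $d$ large, this gives $|x-y|\ge d/(2C_0)$ and $t-s\le C_0|x-y|$. So \eqref{eq:cold} follows from Lemma \ref{lem:basic}(iii)--(iv).

Next, there is $R$ such that every $x$ has a point $y\in[x-R,x+R]$ with $T(y)\le T(x)-1$; for spark solutions we require $T(x)\ge a+1$. Otherwise $v\le\theta$ on $[x-R,x+R]$ at time $T(x)-a-1$, and \eqref{eq:up} gives $1-\delta_0\le\theta+CR^{-2\alpha}$, which fails for $R$ large.

We thus obtain a chain $x_0=x,x_1,\dots$ with $|x_{k+1}-x_k|\le R$ and $T(x_k)\le T(x)-k$. If $v\in\cS$, then $|x_k|\to\infty$ by \eqref{eq:Tlip}, so the chain tends to $+\infty$ or to $-\infty$. For a spark solution it stops at a point where $T<a+1$, which by \eqref{eq:up} is at bounded distance from $S$. This defines $y_*$. Any $y$ between $x$ and $y_*$ is at bounded distance from some $x_k$, and then $k\ge|y-x|/R-C$. Now \eqref{eq:Tlip} gives \eqref{eq:desc}.
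\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}{\rm(i)}]
If no point is lit from $-\infty$, then $v$ is of type L. If none is lit from $+\infty$, it is of type R. Otherwise $T(x)\le C-c|x|$ for all $x$. In that case a point $x>0$ lit from $-\infty$ satisfies $T(0)\le T(x)-cx+C$, so such points form a bounded set. The same holds for the points $x<0$ lit from $+\infty$. Together with \eqref{eq:Tlip}, this shows that $v$ is a collision. The remaining assertions follow from \eqref{eq:burnt}, \eqref{eq:cold} and \eqref{eq:desc}, taking for $X(t)$ any point where $v(t,\cdot)=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}{\rm(ii)}]
Let $v_n$ be spark solutions with ignition times $T_n$, such that $T_n(0)\to\infty$. A subsequence of $v_n(t+T_n(0),x)$ converges locally uniformly to an entire solution $u$, non-decreasing in $t$. For each $x$, the sequence $T_n(x)-T_n(0)$ is bounded. Any of its limit points $\tau$ satisfies
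$$
u(\tau,x)\ge1-\delta_0,\qquad u(t,x)\le\min\{\theta,C(\tau-t)^{1-2\alpha}\}\quad\mbox{for }t\le\tau-a .
$$
So $\tau-a\le T_u(x)\le\tau$, and $u\in\cS$ with the constant $a$ of Proposition \ref{prop:lag}.

First take $S=\{n\}$. All points are lit from $n$, so $T_n(0)\to\infty$ and $T_u(x)\to+\infty$ as $x\to-\infty$. Hence $u$ is of type L, with constants depending only on the data. Type R is symmetric.

Now fix $n$ and let $T^m$ be the ignition time for $S=\{-m,n\}$, with $m\ge0$ an integer. The origin is lit from $-m$ when $m=0$. It is not when $m$ is large, because $T^m(0)\le C_0(2+n)$. Let $m$ be the largest integer for which it is. For $m+1$, the origin is then lit from $n$. Since $\underline v(C,\cdot)\ge w(\cdot\pm1)$ for some $C$, the comparison principle gives $|T^{m+1}-T^m|\le C$. Therefore
$$
T^m(y)\le T^m(0)-c|y|+C\qquad\mbox{for }-m\le y\le n .
$$
In particular $cn-C\le T^m(0)\le C_0(2+m)$, so $m$ and $T^m(0)$ tend to infinity with $n$. The limit $u$ satisfies $T_u(y)\le C-c|y|$, and it is a collision.
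\end{proof}

\subsection{Construction of sub- and super-solutions}
In this subsection and the next, $u\in\cS$ is non-decreasing in $t$, $T=T_u$, and constants may depend on the solutions considered. For $\rho>0$, let
$$
g_\rho=u_t\,\one_{\{u\notin[\rho,1-\rho]\}} .
$$

\begin{lemma}\label{lem:ut}
For every $R$ there is $c_R>0$ such that $u_t(t,x)\ge c_R$ when $|t-T(x)|\le R$. Moreover,
\begin{equation}\label{eq:small}
\lim_{\rho\to0}\ \sup_{t,x}\int_0^\infty P_r\,g_\rho(t-r)(x)\,dr=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $|t-T(x)|\le R$. Lemma \ref{lem:lit} gives $y$ with $|y-x|\le C_R$ and $T(y)\le t-1$. For $M$ large depending on $R$, we have $u(t-M,y)\le\theta$. So $u(t-1)-u(t-M)\ge c$ on an interval of fixed length around $y$. By \eqref{eq:lin}, applied to difference quotients, $u_t(t)\ge e^{-Kr}P_ru_t(t-r)$. Integrating over $r\in[1,M]$ gives the first claim.

For \eqref{eq:small}, fix $(t,x)$ and let $d=1+|t-T(x)|$ and $k(r)=P_r[f(\cdot,u(t-r))](x)$. By Lemma \ref{lem:basic}(iv), $\int_r^\infty k=P_ru(t-r)(x)$. We differentiate in $s$ the identity $P_ru(s)=\int_{-\infty}^sP_{r+s-s'}f(\cdot,u(s'))\,ds'$. By \eqref{eq:p},
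\begin{equation}\label{eq:k}
P_r\,g_\rho(t-r)(x)\le P_ru_t(t-r)(x)\le k(r)+C\int_r^\infty k(q)\,\frac{dq}q .
\end{equation}
Let $0<\nu<1/2$. We split the integral in \eqref{eq:small} into three parts.

By \eqref{eq:k}, the part $r\ge r_1:=d/\nu$ is at most $CP_{r_1}u(t-r_1)(x)$. By \eqref{eq:Tlip} and \eqref{eq:cold}, $u(t-r_1,y)\le Cr_1^{1-2\alpha}$ for $|y-x|\le cr_1$. So this part is at most $Cr_1^{1-2\alpha}\le C\nu^{2\alpha-1}$.

The part $r\le\nu d$ is at most $C\nu d$. By \eqref{eq:k}, it is also at most
$$
C\nu+C\int_0^{d/2}k=C\nu+C\big(u(t,x)-P_{d/2}u(t-d/2)(x)\big).
$$
The last difference tends to $0$ as $d\to\infty$. Indeed, by \eqref{eq:Tlip}, \eqref{eq:burnt} and \eqref{eq:cold}, both terms tend to $0$ if $t<T(x)$ and to $1$ if $t>T(x)$. So this part also tends to $0$ with $\nu$, uniformly in $t,x,\rho$.

Finally, $\int_\RR g_\rho(s,y)\,ds\le2\rho$ for every $y$. The remaining part is thus at most $2\rho\int\sup_{\nu d\le r\le d/\nu}p(r,y)\,dy$, which equals $C_\nu\rho$ by scaling. We choose first $\nu$ and then $\rho$.
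\end{proof}

If $u$ is a collision, we write $u=u_1+u_2$, where
$$
u_j(t,x)=\int_{\{s<t,\ y\in\Omega_j\}}p(t-s,x-y)\,d\mu(s,y),
$$
and we shift the two pieces independently:
$$
U_\sigma=u_1(\sigma_1)+u_2(\sigma_2),\qquad\sigma=(\sigma_1,\sigma_2).
$$
To treat fronts at the same time, we use for them the single index $j=1$, with $\Omega_1=\RR$, $U_\sigma=u(\sigma_1)$ and the convention $\sigma_2=\sigma_1$.

\begin{lemma}\label{lem:bar}
Given $c_1>0$, there are $C_1>0$ and $\lambda\in(0,1/8)$ such that the following holds for $t$ sufficiently negative. Let $\sigma(t)$ be Lipschitz, with $\sigma_j\le-c_1|t|$ and $|\dot\sigma_j-1|\le\eta(t)\le1/2$. Then, on $\Omega_j$,
\begin{equation}\label{eq:mis}
|U_\sigma-u(\sigma_j)|\le C_1|t|^{-2\alpha}|\sigma_1-\sigma_2| .
\end{equation}
If moreover $C_1|t|^{-2\alpha}|\sigma_1-\sigma_2|\le e(t,x)\le2\lambda\eta(t)$, then $B^\pm=U_\sigma\pm e$ satisfies, on $\Omega_j$,
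\begin{equation}\label{eq:close}
0\le\pm(B^\pm-u(\sigma_j))\le4\lambda\eta
\end{equation}
and
\begin{multline}\label{eq:bar}
\pm\big[(\partial_t+L)B^\pm-f(x,B^\pm)\big]\\
\ge(\partial_t+L)e+\Big[\pm(\dot\sigma_j-1)-\frac\eta4\Big]u_t(\sigma_j)-C_1\eta|t|^{-2\alpha}.
\end{multline}
\end{lemma}

\begin{proof}
Let $u$ be a collision. By \eqref{eq:lag} and \eqref{eq:Tlip}, $\mu$ is carried by $\{|y|\ge c|s|\}$ at very negative times. For $x\notin\Omega_j$ and $y\in\Omega_j$ we have $|x-y|\ge|y|$. So Lemma \ref{lem:basic}(iii) gives $|\partial_tu_j|\le C|t|^{-2\alpha}$ outside $\Omega_j$, and \eqref{eq:mis} follows. Since $(\partial_t+L)u_j=\one_{\Omega_j}f(x,u)$, we also get
$$
(\partial_t+L)U_\sigma=f(x,u(\sigma_j))+(\dot\sigma_j-1)u_t(\sigma_j)+O(\eta|t|^{-2\alpha})\qquad\mbox{on }\Omega_j .
$$
For fronts these two facts are obvious. Inequality \eqref{eq:close} follows from \eqref{eq:mis}.

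Let $\delta=\frac12\min\{\theta,\delta_1\}$ and $2\lambda\le\delta$. By \eqref{eq:close} and \eqref{eq:f}, the quantity $\pm[f(x,B^\pm)-f(x,u(\sigma_j))]$ is non-positive where $u(\sigma_j)\notin[\delta,1-\delta]$. Elsewhere it is at most $4K\lambda\eta$, and $u_t(\sigma_j)$ is bounded below by Lemma \ref{lem:ut}. For $\lambda$ small it is therefore at most $\frac\eta4u_t(\sigma_j)$ everywhere, which gives \eqref{eq:bar}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:S}(iii)}
We first trap $v$ between two barriers and move them towards each other.

\begin{lemma}\label{lem:squeeze}
Let $v\in\cS$ be of the same type as $u$. There are $t_*<0$ and Lipschitz functions $\sigma_j$ on $(-\infty,t_*]$, with $-\sigma_j(t)\asymp|t|$, such that for a.e.\ $t\le t_*$,
\begin{equation}\label{eq:sq}
|\dot\sigma_j(t)-1|+\|v(t)-U_{\sigma(t)}\|_\infty\le C\sup_{s\le t}\frac{|\sigma_1(s)-\sigma_2(s)|}{|s|^{2\alpha}} .
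\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: Position of $v$.}
For $t$ very negative, choose $X_j(t)\in\Omega_j$ with $v(t,X_j(t))=1/2$, and let $s_j(t)=T(X_j(t))$. We have $T_v(X_j(t))=t+O(1)$. On $\Omega_j$, both $T$ and $T_v$ satisfy \eqref{eq:Tlip}, and \eqref{eq:desc} in the same direction. It follows that $-C|t|\le s_j(t)\le-2c_1|t|$ for some $c_1>0$, and that, uniformly for $x\in\Omega_j$,
\begin{equation}\label{eq:pos}
v(t,x)\to
\begin{cases}0&\mbox{as }s_j(t)-T(x)\to-\infty,\\ 1&\mbox{as }s_j(t)-T(x)\to+\infty.\end{cases}
\end{equation}
Let $C_1,\lambda$ be given by Lemma \ref{lem:bar}. By \eqref{eq:pos}, for each small $\eps>0$ there is $H$, independent of $t$, with
\begin{equation}\label{eq:init}
u(s_j(t)-H)-\tfrac12\lambda\eps\le v(t)\le u(s_j(t)+H)+\tfrac12\lambda\eps\qquad\mbox{on }\Omega_j .
\end{equation}

\medskip\noindent{\bf Step 2: The barriers.}
Constants $\rho$, $N\ge1$ and $t_*$ will be chosen in this order, independently of $\eps$. Let $n$ be large depending on $\eps$, and $t_k=-n+3k$. We start from $\sigma_j^\pm(t_0)=s_j(t_0)\pm H$. As long as $t_k\le t_*$, we set on $[t_k,t_{k+1})$
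\begin{align*}
\eta&=\eta_k=\max\Big\{\eps,\ \frac{4C_1}\lambda\max_{i\le k,\,\pm}\frac{|\sigma_1^\pm(t_i)-\sigma_2^\pm(t_i)|}{|t_i|^{2\alpha}}\Big\},\\
\dot\sigma_j^\pm&=1\pm\eta\Big(\frac14-\chi_j^\pm(t)\Big),\\
e^\pm(t)&=\lambda\eta(t)+\int_{t_0}^t\eta(s)\,P_{t-s}\Big[\sum_jg_\rho(\sigma_j^\pm(s))+C_1|s|^{-2\alpha}\Big]ds,
\end{align*}
where the switches $\chi_j^\pm(t)\in\{0,1\}$ are chosen in Step 3. Let
$$
B^\pm=U_{\sigma^\pm}\pm e^\pm,\qquad z^\pm=\pm(B^\pm-v),\qquad h_j=\sigma_j^+-\sigma_j^- .
$$
We prove by induction on $k$ that, on $[t_k,t_{k+1})$,
\begin{equation}\label{eq:ind}
-C|t|\le\sigma_j^\pm\le-c_1|t|,\qquad\eta\le\eps+C|t|^{1-2\alpha}\le\frac1{N+2},
\end{equation}
that $z^\pm\ge0$ there, and that
\begin{equation}\label{eq:gap}
0\le h_j(t_{k+1})\le\max\{2H-(k+1)\eps/2,\ (N+2)\eta_k\}.
\end{equation}

Assume these facts on the previous intervals. At the point $X_j(t_k)$, the inequalities $z^\pm\ge0$ and \eqref{eq:close} give $u(\sigma_j^+)\ge1/4$ and $u(\sigma_j^-)\le3/4$. Hence $\sigma_j^+\ge s_j-C$ and $\sigma_j^-\le s_j+C$, so that
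\begin{equation}\label{eq:near}
|\sigma_j^\pm(t_k)-s_j(t_k)|\le h_j(t_k)+C .
\end{equation}
This is also true for $k=0$. For $n$ large, \eqref{eq:gap} gives $h_j(t_k)\le|t_k|^{1/2}$. So \eqref{eq:ind} holds on $[t_k,t_{k+1})$ if $\eps$ is small and $|t_*|$ is large.

For $|t_*|$ large, the definition of $\eta_k$ gives $C_1|t|^{-2\alpha}|\sigma_1^\pm-\sigma_2^\pm|\le\lambda\eta\le e^\pm$ on this interval. Since $\frac12\le\dot\sigma_j^\pm\le\frac32$, we have $p(t-s,\cdot)\le Cp(\sigma_j^\pm(t)-\sigma_j^\pm(s),\cdot)$. As $\eta$ is non-decreasing, \eqref{eq:small} then gives $e^\pm\le2\lambda\eta$ for $\rho$ small and $|t_*|$ large. Lemma \ref{lem:bar} applies, and yields
\begin{equation}\label{eq:z}
(\partial_t+L)z^\pm\ge q^\pm z^\pm-\eta\sum_j\chi_j^\pm\,\one_{\Omega_j}(u_t-g_\rho)(\sigma_j^\pm),\qquad|q^\pm|\le K .
\end{equation}
Also $z^\pm(t_k)\ge0$. For $k=0$ this follows from \eqref{eq:init} and \eqref{eq:mis}, and for $k\ge1$ the functions $z^\pm$ can only jump upwards at $t_k$.

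\medskip\noindent{\bf Step 3: Choice of the switches.}
At time $t_k$, take $x_j^\pm\in\Omega_j$ with $u(\sigma_j^\pm,x_j^\pm)=1/2$. We claim that, for each $j$, at least one sign satisfies
\begin{equation}\label{eq:gain}
P_rz^\pm(t_k)(x)\ge\frac{c\min\{h_j(t_k),1\}}{(1+|x-x_j^\pm|)^{1+2\alpha}}\qquad\mbox{for }1\le r\le3,\ x\in\RR .
\end{equation}
By \eqref{eq:close}, $z^\pm\ge\pm(u(\sigma_j^\pm)-v)$ on $\Omega_j$. Let $C_2$ be a large constant. If $\sigma_j^+\ge s_j+C_2$, then $v(t_k,x_j^+)\le1/4$ by \eqref{eq:pos}, so $z^+\ge1/8$ on an interval of fixed length around $x_j^+$. The case $\sigma_j^-\le s_j-C_2$ is symmetric. Otherwise $h_j\le2C_2$ and $|x_j^+-x_j^-|\le C$, and Lemma \ref{lem:ut} gives $z^++z^-\ge ch_j$ on $[x_j^+-1,x_j^++1]$. In each case \eqref{eq:gain} follows from \eqref{eq:p}.

If $h_j(t_k)>N\eta_k$, we pick one such sign and set the corresponding $\chi_j^\pm$ equal to $1$ on $[t_k+1,t_{k+1})$. All other values of the switches are $0$. By \eqref{eq:lin}, $z^\pm\ge0$ as long as no switch with that sign is on. An active term in \eqref{eq:z} is at most $C\eta_k$ and is supported in $\{|x-x_j^\pm|\le C_\rho\}$. Hence \eqref{eq:lin} and \eqref{eq:gain} give, for $t_k+1\le t<t_{k+1}$,
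$$
z^\pm(t,x)\ge\sum_{j\ \mathrm{active}}\frac{(cN-C_\rho)\,\eta_k}{(1+|x-x_j^\pm|)^{1+2\alpha}},
$$
which is non-negative for $N$ large. Over the interval, $h_j$ decreases by $\eta_k/2$ if $h_j(t_k)>N\eta_k$, and increases by $3\eta_k/2$ otherwise. This gives \eqref{eq:gap} and completes the induction.

\medskip\noindent{\bf Step 4: Passage to the limit.}
For $n$ large and $-n/2\le t\le t_*$, \eqref{eq:gap} gives $h_j\le C\eta$. Since $B^-\le v\le B^+$, it follows that
$$
|\dot\sigma_j^+-1|+\|v(t)-U_{\sigma^+(t)}\|_\infty\le C\eta(t).
$$
Moreover, by the definition of $\eta$ and \eqref{eq:ind},
$$
\eta(t)\le\eps+Cn^{1-2\alpha}+C\sup_{-n/2\le s\le t}\frac{|\sigma_1^+(s)-\sigma_2^+(s)|}{|s|^{2\alpha}}+C|t|^{-2\alpha}\eta(t).
$$
The last term is absorbed for $|t_*|$ large. Now let $\eps\to0$ and $n\to\infty$. By \eqref{eq:ind}, a subsequence of $\sigma^+$ converges locally uniformly. The supremum passes to the limit, because the quotient is bounded by $C|s|^{1-2\alpha}$. This proves \eqref{eq:sq}.
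\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:S}]
For fronts, the right-hand side of \eqref{eq:sq} vanishes. So $v(t)=u(t+\ell_1)$ for some constant $\ell_1$ and all $t\le t_*$, hence for all $t$.

For collisions, let $\Delta=|\sigma_1-\sigma_2|$, so that $\Delta=O(|t|)$. If $\Delta=O(|t|^q)$ with $0<q\le1$, then \eqref{eq:sq} gives $\dot\Delta=O(|t|^{q-2\alpha})$. So $\Delta=O(|t|^{q'})$ with $q'=(q-\alpha+\frac12)_+$. After finitely many steps, $\Delta$ is bounded. The right-hand side of \eqref{eq:sq} is then $O(|t|^{-2\alpha})$, which is integrable. So $\sigma_j(t)-t$ has a limit $\ell_j$ as $t\to-\infty$, and \eqref{eq:phase} follows from \eqref{eq:sq} and \eqref{eq:mis}. By Lemma \ref{lem:ut}, \eqref{eq:phase} determines $\ell$.

If $\ell_1=\ell_2$, then $\Delta(-\infty)=0$, and integrating \eqref{eq:sq} gives
$$
\sup_{s\le t}\Delta(s)\le C|t|^{1-2\alpha}\sup_{s\le t}\Delta(s).
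$$
So $\Delta=0$ at very negative times, and we conclude as for fronts.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lag}, $\cS$ is the set of all non-zero entire solutions with infimum zero. Proposition \ref{prop:S} and Lemma \ref{lem:ut} settle types L and R. Let $u=W_0$ be a non-decreasing collision. It remains to show that all collisions are increasing in time, and that the map $v\mapsto\ell$ defined by \eqref{eq:phase} is a bijection onto $\RR^2$.

\medskip\noindent{\bf Monotonicity.}
Let $v$ be a collision and $z=v_t$. By \eqref{eq:phase} and Lemma \ref{lem:basic}(i), $z-u_t(\cdot+\ell_j)\to0$ uniformly on $\Omega_j$ as $t\to-\infty$. So the negative part satisfies $\|z_-(t)\|_\infty\to0$. By Lemma \ref{lem:ut}, there is also $t_1$ such that $z>0$ on $\{t\le t_1,\ \theta\le v\le1-\delta_1\}$. Passing to a weak-$*$ limit in the equation for difference quotients, we get $z_t+Lz=qz$, where $|q|\le K$ and $q\le0$ outside $\{\theta\le v\le1-\delta_1\}$. Hence $z_t+Lz\ge-Kz_+$ for $t\le t_1$. Comparison with negative constants gives $z(t)\ge-\|z_-(s)\|_\infty$ for $s\le t\le t_1$. Letting $s\to-\infty$, we get $z\ge0$ for $t\le t_1$, and then for all $t$. By Lemma \ref{lem:ut}, $v_t>0$.

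\medskip\noindent{\bf Injectivity.}
If $v$ and $\tilde v$ have the same $\ell$, then $\|v(t)-\tilde v(t)\|_\infty\to0$ as $t\to-\infty$. Since $v$ is increasing, Proposition \ref{prop:S}(iii) applies to this pair and gives $\tilde v=v$.

\medskip\noindent{\bf Surjectivity.}
Given $\ell\in\RR^2$, we use Lemma \ref{lem:bar} with $c_1=1/2$ and
$$
\eta=A|t|^{-2\alpha},\qquad e=\lambda\eta,\qquad\sigma_j^\pm=t+\ell_j\pm\int_{-\infty}^t\eta,
$$
where $\lambda A>C_1|\ell_1-\ell_2|$. The right-hand side of \eqref{eq:bar} is at least $\eta\,(2\alpha\lambda|t|^{-1}-C_1|t|^{-2\alpha})$. So, for $t$ very negative, $B^+$ is a super-solution and $B^-$ is a sub-solution. By \eqref{eq:close}, $B^-\le u(t+\ell_j)\le B^+$ on $\Omega_j$, and $B^+-B^-\to0$ uniformly as $t\to-\infty$. The solution equal to $u(-n+\ell_j)$ on $\Omega_j$ at time $-n$ stays between these barriers. As $n\to\infty$, a subsequence converges to an entire solution satisfying \eqref{eq:phase}.

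Finally, any entire solution satisfying \eqref{eq:phase} has infimum zero and is neither $0$ nor a front, so it is a collision.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
The change of unknown $u\mapsto(u-\gamma)/(1-\gamma)$ preserves \eqref{eq:f} and \eqref{eq:H}, so we may assume $\gamma=0$. Let $u\in\cS$. For each $\xi$, $u(t,x+\xi)$ is a solution of the same type. Let $\ell_j(\xi)$ be its time shifts with respect to $u$, given by Proposition \ref{prop:S}(iii). They are additive in $\xi$, and $\ell_j(\xi)=T(x)-T(x+\xi)+O(1)$ at the points $x\in\Omega_j$ where $T$ is very negative. Being locally bounded, they are linear: $\ell_j(\xi)=k_j\xi$.

For type L, \eqref{eq:desc} gives $k_1>0$, so $u=\phi_0(x+c_0t)$ with $c_0=1/k_1$, and $\phi_0'>0$. Type R follows by reflection. For collisions, \eqref{eq:desc} gives $k_1>0>k_2$. The translates $u(t+\tau,x+\xi)$ therefore realize every $\ell\in\RR^2$, and they exhaust the collisions. In particular $u(t,-x)=u(t+\tau,x+\xi)$ for some $\tau,\xi$. Applying this twice gives $u(t)=u(t+2\tau)$. So $\tau=0$, and $u$ is symmetric about $\xi/2$.
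\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of {\rm(i)}]
Let $v$ be a left-moving transition front. There is $R$ such that $v(t,x)>\theta$ implies $v(t,x+R)\ge1-\delta_0$, hence $T(x)\le t+C_0(1+R)$. So $v\in\cS$, and $v$ is of type L. The result follows from Proposition \ref{prop:S} and Lemma \ref{lem:ut}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We first build a solution connecting $0$ to $1/2$, in a medium whose ignition temperature tends to $1/2$ at $+\infty$. Let
$$
\theta_k=\tfrac12-2^{-k-1}\quad(k\ge1),\qquad m_{b,b'}(u)=\big(\min\{u-b,b'-u\}\big)_+ .
$$
For points $x_2<x_3<\cdots$ to be chosen, let $I_1=(-\infty,x_2)$ and $I_k=[x_k,x_{k+1})$. Let $g(x,u)=m_{\theta_k,1/2}(u)$ for $x\in I_k$, and define $g^n$ in the same way with $\theta_{\min\{k,n\}}$ in place of $\theta_k$. After the change $u\mapsto2u$, the reaction $g^n$ satisfies \eqref{eq:f}, with data depending on $n$ but not on the $x_k$. Let $u^n$ be its left-moving front, normalized by $u^n(0,0)=1/4$.

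Suppose that $x_2,\dots,x_n$ are chosen, and let $x_{n+1}\to\infty$. The estimates \eqref{eq:Tlip}, \eqref{eq:burnt}, \eqref{eq:desc} and \eqref{eq:cold} for $2u^{n+1}$ are uniform in $x_{n+1}$. So every locally uniform limit of $u^{n+1}$ is a normalized front for $g^n$, and equals $u^n$ by (i). The same estimates make the convergence uniform in $x$ at $t=0$. We can thus choose $x_{n+1}\ge n$ with $\|u^{n+1}(0)-u^n(0)\|_\infty\le2^{-n}$.

A subsequence of $u^n$ then converges to an entire solution $v$ for $g$, non-decreasing in $t$, with $v\le1/2$, $v(0,0)=1/4$ and $v(0,-\infty)=0$. Its limit as $t\to-\infty$ is stationary, hence constant, hence $0$. Take $\tau_k>0$ such that $v\le1/8$ on $I_k$ for $t\le-\tau_k$, and define
$$
f(x,u)=g(x,u)+m_{1/2,1}(u)+\tfrac18e^{-2\tau_k}\,m_{\theta_k,1}(u)\qquad\mbox{for }x\in I_k .
$$
This function satisfies \eqref{eq:f}, with $\theta_x=\theta_k$ on $I_k$. Indeed, for a given $\delta$, the second term provides the lower bound for all large $k$, and the third term does so for the finitely many others.

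The function $v$ is a sub-solution for $f$. The function $\bar v=v+\frac18e^{2t}$ is a super-solution for $t\le0$. To see this, note that $(\partial_t+L)\bar v=g(x,v)+\frac14e^{2t}$. The sum of the first two terms of $f$ is $1$-Lipschitz, so at $\bar v$ it is at most $g(x,v)+\frac18e^{2t}$. The third term vanishes for $t\le-\tau_k$, and is at most $\frac18e^{2t}$ afterwards.

Solving from $v(-n)$ at time $-n$ and letting $n\to\infty$, we obtain an entire solution $u$ with $v\le u\le\bar v$ for $t\le0$. Thus $u\not\equiv0$ and $u(0,\cdot)\le5/8$. By \eqref{eq:up}, $\limsup_{x\to-\infty}u(t,x)\le\frac18e^{2s}$ for all $s\le\min\{t,0\}$. Hence $u(t,-\infty)=0$.
\end{proof}

\section{Asymptotic behavior}

It remains to describe the left-moving front far ahead of its interface.

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
The function $X$ is non-increasing and $T(X(t))=t+O(1)$. By \eqref{eq:Tlip}, $t-s\le C(1+X(s)-X(t))$ for $s\le t$. Let $d=X(t)-x$ be large and $|x'-x|\le d/2$. The measure $\mu$ is carried by $\{y\ge X(s)\}$. The points of this set with $s<t$ satisfy $y-x'\ge d/2$ and $t-s\le C(y-x')$. By \eqref{eq:p} and Lemma \ref{lem:basic}(iii)--(iv), $u(t,\cdot)$ is of class $C^2$ near $x'$, and
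$$
|u_{xx}(t,x')|\le Cd^{-1-2\alpha}.
$$
Since the reaction vanishes near $(t,x)$,
$$
u_t(t,x)=C_\alpha\,\mathrm{PV}\int_\RR\frac{u(t,y)-u(t,x)}{|x-y|^{1+2\alpha}}\,dy .
$$
The region $|y-x|\le d/2$ contributes $O(d^{1-4\alpha})=o(d^{-2\alpha})$. Elsewhere we set $y=x+dz$. For $z\ne1$, $u(t,x+dz)\to\one_{\{z>1\}}$ as $d\to\infty$, uniformly in $t$. By dominated convergence,
$$
d^{2\alpha}u_t(t,x)\to C_\alpha\int_1^\infty\frac{dz}{z^{1+2\alpha}}=\frac{C_\alpha}{2\alpha}.
$$
This is the first equivalent. The second follows by integration in time, because $X(s)-x\ge d$ for $s\le t$ and $u(-\infty,x)=0$.

When $f=f(u)$, the argument given for type L in the proof of Corollary \ref{cor:hom} does not use \eqref{eq:H}. It shows that $u=\phi_0(x+c_0t)$, so $X(t)=X(0)-c_0t$, and the last two formulas follow.
\end{proof}

\end{document}
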